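\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\sV}{{\mathscr V}}
\newcommand{\sX}{{\mathscr X}}
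\newcommand{\sZ}{{\mathscr Z}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\emptyset}{\varnothing}

\title[Noether--Lefschetz for real vector bundles]{On the Noether--Lefschetz theorem for\\real vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the algebraic vector bundles on the real locus of a very general real hypersurface of dimension $n\geq 3$ and degree at least $\max(n+2,6)$, provided that $n\not\equiv 2$ modulo~$8$: stably, they are the sums of copies of the tautological line bundle. We prove an analogue in an arbitrary ambient variety and compute the group of algebraic homology classes of a very general real threefold in~$\PP^4$ of degree at least~$6$. The proofs combine Real $K$-theory with a monodromy argument based on tori that avoid a given subvariety of codimension~$2$.
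\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth, projective and geometrically connected variety over~$\R$. A topological vector bundle on $X(\R)$ is \emph{algebraic} if it is isomorphic to the real locus of a vector bundle defined on a Zariski neighbourhood of~$X(\R)$. To recognise these bundles is a classical problem of real algebraic geometry (see \cite{BBK}, \cite[Chapter~12]{BCR}). Algebraicity only depends on the stable class of the bundle \cite[Proposition~12.3.5]{BCR}, so that the problem is to compute the image
\[
\KO_\alg(X(\R))\subseteq \KO(X(\R))
\]
of the Grothendieck group $K_0(X)$. For the standard spheres, this inclusion is an equality \cite{Fossum}. For a very general hypersurface of large degree, the analogy with the Noether--Lefschetz theorem suggests, on the contrary, that all algebraic classes should come from the ambient space.

Hodge theory has been applied to this question since the work of Bochnak, Buchner and Kucharz~\cite{BBK}. The Noether--Lefschetz theorem constrains the Pontryagin classes of algebraic bundles, and thereby controls $\KO_\alg(X(\R))$ up to torsion. As far as we know, the torsion had not been determined, even for threefolds in~$\PP^4$, whose reduced $\KO$-group is finite. In dimension at most~$4$, the results of Bochnak and Kucharz~\cite{BK} and of Wang~\cite{Wang} express the algebraicity of a bundle in terms of algebraic cycles, which one must then understand. In any dimension, Banecki~\cite{Banecki} has recently drawn obstructions from the Real $K$-theory of~$X(\CC)$, and used them to settle the case of products of two spheres. These obstructions are invariant under deformation, and hence cannot distinguish a very general hypersurface from a nearby special one.

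Our first theorem solves the problem in all dimensions $n\geq 3$ outside one congruence class. A real hypersurface of projective space is \emph{very general} if it has an equation whose coefficients are algebraically independent over~$\Q$.

\begin{introthm}[see Theorem~\ref{th:projective}]
\label{th:A}
Let $X\subset\PP^{n+1}_\R$ be a very general hypersurface of degree $d\geq\max(n+2,6)$, where $n\geq 3$ and $n\not\equiv 2 \bmod 8$. A topological vector bundle on $X(\R)$ is algebraic if and only if it is stably isomorphic to a direct sum of copies of~$\sO(1)$.
\end{introthm}

In these dimensions, every compact $\mathscr C^\infty$ hypersurface of $\R^{n+1}$ can therefore be approximated by nonsingular algebraic hypersurfaces on which all algebraic vector bundles are stably trivial (Corollary~\ref{cor:approx}). More generally, we prove the following.

\begin{introthm}[see Theorem~\ref{th:main}]
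\label{th:B}
Let $Y$ be a smooth, projective and geometrically connected real variety of dimension $n+1\geq 4$, with a very ample line bundle~$L$. Let $X\in|L^{\otimes d}|$ be very general, with $d\gg 0$, and let $e\in\KO_\alg(X(\R))$.
\begin{enumerate}[(i)]
\item The class $e$ extends to the complement, in $Y(\R)$, of a finite subset of $Y(\R)\setminus X(\R)$.
\item It extends to $Y(\R)$ if $n$ is odd, if $n\equiv 6\bmod 8$, or if $4$ divides $n$ and $Y(\R)$ is orientable.
\end{enumerate}
\end{introthm}

For threefolds, we deduce a Noether--Lefschetz theorem for the group $H^2_\alg(X(\R),\Z/2\Z)$ of Borel--Haefliger classes of real algebraic curves.

\begin{introthm}[see Corollary~\ref{cor:curves}]
\label{th:C}
If $X\subset\PP^4_\R$ is a very general hypersurface of degree $d\geq 6$, then $H^2_\alg(X(\R),\Z/2\Z)$ is generated by the class of a plane section.
\end{introthm}

Our results are incomplete when $n\equiv 2\bmod 8$. In this case, we only obtain Theorem~\ref{th:B}~(i), and we do not know whether Theorem~\ref{th:A} holds (see \S\ref{subsec:remaining}).

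The main case is that of odd~$n$, where neither the topology of $X(\CC)$ nor its Hodge classes account for the conclusion (see Example~\ref{ex:line}). Nori's connectivity theorem~\cite{Nori}, or the theorem of Green and Voisin~\cite{Green}, provides an extension with rational coefficients. We show that this extension has no denominators. To this end, we construct tori in~$X(\CC)$ which avoid the support of the given class and generate the vanishing homology, and we use the integrality of the Chern character on a torus. The integral extension is canonical, hence fixed by complex conjugation. The relation $\eta^3=0$ in Real $K$-theory then removes the last obstruction to descending it to the real locus.

Degenerations were used by Koll\'ar~\cite{Kollar} and by Bloch and Esnault~\cite{BE} to obtain integral information on very general complex hypersurfaces. The idea of testing a cycle against chains that are forced to miss it in a degeneration is familiar from tropical geometry (see for instance~\cite{Zharkov}).

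Here is the plan of the article. We gather the topological tools in~\S\ref{sec:topology} and construct the tori in~\S\ref{sec:tori}. Theorem~\ref{th:B} is proved in~\S\ref{sec:extension}, and its applications are given in~\S\ref{sec:applications}.

\section{Topology of affine hypersurfaces}
\label{sec:topology}

\subsection{Notation}
\label{subsec:notation}

We fix, for the whole article, an integer $n\geq 3$, a smooth, projective and geometrically connected real variety~$Y$ of dimension $n+1$, a very ample line bundle~$L$ on~$Y$ and an integer $d\geq n+2$. We also fix $q\in H^0(Y,L^{\otimes 2})$ whose zero locus~$Q$ is smooth and has no real point. A general small perturbation of the sum of the squares of a basis of $H^0(Y,L)$ has these properties. The variety $A=Y\setminus Q$ is affine and $A(\R)=Y(\R)$.

Let $k\subset\R$ be a finitely generated field of definition for $(Y,L,q)$. When $(Y,L)=(\PP^{n+1},\sO(1))$, we take $q=\sum x_i^2$ and $k=\Q$. Let $S$ be the affine space, over~$k$, of sections of~$L^{\otimes d}$. For $F\in S(\CC)$, we write $X_F$ for the zero locus of~$F$ and we set $U_F=X_F\cap A$. These are the fibres of families $\sX$ and $\sU$ over~$S$. Let $S^\sm\subset S$ be the open subset where $X_F$ is smooth and transverse to~$Q$.

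We say that $F\in S(\R)$, or the hypersurface $X_F$, is \emph{very general} if the coordinates of~$F$ are algebraically independent over~$k$. Such an~$F$ belongs to every dense open subset of the $k$-variety~$S$.

Homology, cohomology and topological $K$-theory of varieties always refer to their spaces of complex points. All the pairs that we consider have the (equivariant) homotopy type of finite CW pairs.

\subsection{Reminders on Real $K$-theory}

We denote by $\KR^*$ the Real $K$-theory of Atiyah~\cite{Atiyah} and by $c:\KR^*\to\KU^*$ the map that forgets the Real structure. For a space with involution~$\sigma$, we let $\sigma$ act on $\KU^0$ by $E\mapsto\sigma^*\overline E$. This action fixes the image of~$c$. When $\sigma$ is the identity, $\KR^*=\KO^*$.

Let $\eta$ be the generator of $\KO^{-1}(\mathrm{pt})=\Z/2\Z$. For any pair~$M$ with involution, one has
\begin{equation}
\label{eq:eta}
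\mathrm{Ker}\big(c:\KR^i(M)\to\KU^i(M)\big)=\eta\cdot\KR^{i+1}(M)
\qquad\text{and}\qquad \eta^3=0
\end{equation}
(see \cite[\S3]{Atiyah}). A bounded complex of algebraic vector bundles on a real variety~$U$ which is exact on an open subset~$V$ has a class in $\KR^0(U,V)$.

\subsection{Thimbles}

Let $F\in S^\sm(\CC)$, $X=X_F$ and $U=U_F$.

\begin{lem}
\label{lem:concentration}
The group $H_i(A,U;\Z)$ vanishes for $i\neq n+1$ and is free for $i=n+1$. Consequently $\KU^n(A,U)=0$, and the Chern character identifies $\KU^{n+1}(A,U)$ with $H^{n+1}(A,U;\Z)$.
\end{lem}

\begin{proof}
A smooth affine variety has the homotopy type of a CW complex of dimension at most its complex dimension. Hence, with any coefficients, the homology of the pairs $(Y\setminus Q,X\setminus Q)$ and $(Y\setminus X,Q\setminus X)$ vanishes in degrees $>n+1$. As $X\cup Q$ has normal crossings, Poincar\'e--Lefschetz duality gives
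\[
H^i(Y\setminus Q,X\setminus Q)=H_{2n+2-i}(Y\setminus X,Q\setminus X),
\]
which vanishes for $i<n+1$. We conclude by the universal coefficient theorem and the Atiyah--Hirzebruch spectral sequence.
\end{proof}

Consider a path which starts at~$F$, stays in $S^\sm(\CC)$ until its endpoint, and ends at a hypersurface that is transverse to~$Q$ and whose only singularity is a node in~$A$. If $B$ is a Milnor ball around the node and $F'$ is a nearby point of the path, then $H_{n+1}(B,B\cap U_{F'};\Z)=\Z$. Transporting a generator along the path yields a class $\Delta\in H_{n+1}(A,U;\Z)$, called a \emph{thimble}.

We use two standard facts of Lefschetz theory (see \cite[\S\S5--7]{Lamotke}). First, the loop associated with the path acts on $H_{n+1}(A,U;\Z)$ by the Picard--Lefschetz formula
\begin{equation}
\label{eq:PL}
\Theta\mapsto\Theta\pm(\partial\Theta\cdot\partial\Delta)\,\Delta,
\end{equation}
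where the intersection number is computed in~$U$. Secondly, as the discriminant in~$S_\CC$ is irreducible, the thimbles form a single orbit, up to sign, under $\pi_1(S^\sm(\CC),F)$.

\begin{lem}
\label{lem:thimbles}
The thimbles generate $H_{n+1}(A,U;\Z)$.
\end{lem}

\begin{proof}
Let $G\in H^0(Y_\CC,L^{\otimes(d-2)})$ be general and let $D\subset A$ be its zero locus. The hypersurfaces $\{F+\lambda qG=0\}$, for $\lambda\in\CC$, all have the same intersection with~$Q$, so they are smooth and transverse to~$Q$ along it. They are also smooth along $U\cap D$. Their singular points are therefore critical points of the function $qG/F$ on $A\setminus U$. This function is a general linear form for an embedding of $A\setminus U$ into an affine space, so its critical points are nondegenerate and its critical values are distinct. It follows that the total space $A'\subset A\times\CC$ of the pencil is obtained from~$U$, up to homotopy, by attaching thimbles.

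The inclusion $(A\setminus D,U\setminus D)\subset(A,U)$ factors through $(A',U)$. It is surjective on $H_{n+1}$, since the next term in the Gysin sequence is $H_{n-1}(D,D\cap U;\Z)$, which vanishes by the proof of Lemma~\ref{lem:concentration} applied to the $n$-dimensional variety $\{G=0\}$. Hence $H_{n+1}(A',U;\Z)$ surjects onto $H_{n+1}(A,U;\Z)$.
\end{proof}

\section{Vanishing tori}
\label{sec:tori}

The real structure plays no role in this section. We fix a dense Zariski open subset $S^0\subseteq S^\sm_\CC$ and a Zariski closed subset $\sZ\subset\sX_{S^0}$ whose fibres have dimension at most $n-2$. We assume that $\sV=\sU_{S^0}\setminus\sZ$ is topologically locally trivial over $S^0(\CC)$, and we denote its fibres by~$V_F$.

\subsection{Statement}

\begin{defn}
Let $F\in S^0(\CC)$. A class in $H^{n+1}(A,V_F;\Q)$ is \emph{almost invariant} if its orbit under $\pi_1(S^0(\CC),F)$ is finite. A \emph{solid torus} is a continuous map
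\[
\theta:\big(D^2\times(S^1)^{n-1},\,(S^1)^n\big)\to(A,V_F),
\]
where $D^2$ is the closed disc. It is \emph{vanishing} if every almost invariant class pairs to zero with its fundamental class~$[\theta]$.
\end{defn}

\begin{prop}
\label{prop:tori}
For any $F\in S^0(\CC)$, the classes of the vanishing solid tori generate $H_{n+1}(A,U_F;\Z)$.
\end{prop}

We first construct one vanishing solid torus, for a suitable~$F$. We then check that its boundary has intersection number $\pm1$ with a combination of vanishing cycles.

\subsection{A local model}
\label{subsec:model}

Let $g(u,v)=uv-u^3-v^3$. The only singular point of the curve $\{g=0\}\subset\CC^2$ is a node at the origin. Let $B\subset\CC^2$ be a closed ball of radius at least~$2$, centred at the origin, whose boundary is transverse to this curve.

Choose sections $s_0,\dots,s_{n+1}$ of $L_\CC$ such that the ratios $s_i/s_0$, for $i\geq 1$, form a system of local coordinates $(u,v,z_1,\dots,z_{n-1})$ centred at a point of~$A(\CC)$. After multiplying them by a large constant, we may assume that they identify a neighbourhood of this point in~$A(\CC)$ with a neighbourhood of the convex set
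\[
\Omega=B\times\{z\in\CC^{n-1}\,;\,|z_i|\leq 1\text{ for all }i\}.
\]
Dividing by $s_0^d$, we view the elements of $S(\CC)$ as functions on~$\Omega$. Every polynomial of degree at most~$d$ in the coordinates defines such an element. We set $\zz=z_1\cdots z_{n-1}$ and note that $\zz g$ has degree $n+2\leq d$.

As the fibres of $\sZ$ have dimension less than $n-1$, there is a nonzero polynomial $P(z,F)$ on $\CC^{n-1}\times S(\CC)$ which vanishes on $\sZ\cap\{s_0\neq 0\}$. For $t\in\CC$, let
\begin{equation}
\label{eq:arc}
F_t=\zz\,(g-t)+t^2H,
\end{equation}
where $H\in S(\CC)$ is chosen so that $F_1\in S^0(\CC)$ and $P(z,F_1)$ is not identically zero. Then $F_t\in S^0(\CC)$ for all small $t\neq 0$, and we can write
\[
P(z,F_t)=t^a\big(P_0(z)+tP_1(z,t)\big)
\]
with $a\geq 0$ and with polynomials $P_0\neq 0$ and~$P_1$.

Fix radii $r_i>0$ with $\sum r_i<10^{-4}$ such that $P_0$ has no zero on the torus
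\[
\TT=\{z\in\CC^{n-1}\,;\,|z_i|=r_i\text{ for all }i\}.
\]
One can take $r_i=r^{a_i}$, with $a_i>0$ linearly independent over~$\Q$ and $r$ small: one monomial of~$P_0$ then dominates the sum of the others. For all small $t\neq 0$, we have
\begin{equation}
\label{eq:avoid}
N_t:=X_{F_t}\cap(B\times\TT)\subset V_{F_t}.
\end{equation}

Finally, let $\rho=1/10$ and $J=\{|u|=\rho,\ |v|\leq\rho/2\}\times\TT$. Consider the convex open set
\[
O=\{G\in S(\CC)\,;\,|G/\zz-g|<10^{-3}\text{ on }J\}.
\]
If $G\in O$, then $|G/\zz-uv|<|uv|$ at the points of~$J$ where $|v|=\rho/2$. By Rouch\'e's theorem, the equation $G=0$ has a unique solution~$v$ with $|v|<\rho/2$ for each $(u,z)\in\{|u|=\rho\}\times\TT$, and this solution is simple. Thus
\[
T_G=X_G\cap J
\]
is an $n$-dimensional torus, which depends continuously on $G\in O$.

\subsection{Degenerating to a nodal cubic}

Let $\varepsilon>0$ be small. Then $F_\varepsilon\in O$ and $T_{F_\varepsilon}\subset N_\varepsilon$. Since $\Omega$ is convex, the parametrisation of $T_{F_\varepsilon}$ by $(u,z)$ extends to a solid torus~$\theta_0$ with values in $(\Omega,N_\varepsilon)\subset(A,V_{F_\varepsilon})$.

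\begin{lem}
\label{lem:vanishing}
The solid torus $\theta_0$ is vanishing.
\end{lem}

\begin{proof}
For $|t|=\varepsilon$, $z\in\TT$ and $\tau\in[0,1]$, consider the curve in~$B$ with equation
\begin{equation}
\label{eq:curves}
g=t-\tau t^2H/\zz.
\end{equation}
It is transverse to~$\partial B$, and it is smooth. Indeed, at a singular point, we would have $g=O(\varepsilon)$ and $dg=O(\varepsilon^2)$. Such a point would lie at distance $O(\varepsilon^2)$ from the node, so that $g=O(\varepsilon^4)$, which contradicts~\eqref{eq:curves}.

By Ehresmann's theorem, the family $(N_t)$ over the circle $|t|=\varepsilon$ is therefore isomorphic to the family $(C_t\times\TT)$, where $C_t=\{g=t\}\cap B$. The sections $\zz(g-\varepsilon)+\tau\varepsilon^2H$ all belong to~$O$, so this isomorphism sends the class of $T_{F_\varepsilon}$ to that of $\delta\times\TT$, where
\[
\delta=C_\varepsilon\cap\{|u|=\rho,\ |v|\leq\rho/2\}.
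\]
The loop $\delta$ is a vanishing cycle of the node: as $\varepsilon\to 0$, it tends to the boundary of a disc in the branch of $\{g=0\}$ tangent to the $u$-axis. The real oval $\gamma=C_\varepsilon\cap\R_{>0}^2$ meets~$\delta$ transversally in one point, the one with $u=\rho$. The monodromy~$\mu$ along the circle thus fixes~$\delta$ and sends $\gamma$ to $\gamma\pm\delta$.

Let $\Theta'\in H_{n+1}(\Omega,N_\varepsilon;\Z)=H_n(N_\varepsilon;\Z)$ correspond to $\gamma\times\TT$. We have shown that
\[
\mu^j\Theta'-\Theta'=\pm j\,[\theta_0]
\]
for all $j\geq 1$. By~\eqref{eq:avoid}, the same relation holds in $H_{n+1}(A,V_{F_\varepsilon};\Z)$. An almost invariant class is fixed by some~$\mu^j$ with $j\geq 1$, and hence vanishes on~$[\theta_0]$.
\end{proof}

\subsection{A dual cycle}

\begin{lem}
\label{lem:dual}
For every $G\in O\cap S^\sm(\CC)$, there exists $\Sigma\in\partial H_{n+1}(A,U_G;\Z)$ such that $T_G\cdot\Sigma=\pm1$.
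\end{lem}

\begin{proof}
The set $O\cap S^\sm(\CC)$ is connected, being the complement of a proper analytic subset in a convex open set. The class of~$T_G$ is invariant under parallel transport in it. It is therefore enough to treat a single~$G$. Let
\[
G_0=\zz\,\big(g-z_1-\dots-z_{n-1}\big)-\kappa,
\]
where $\kappa>0$ is so small that $G_0\in O$ and that $X_{G_0}\cap\Omega$ is smooth. Let $\Sigma$ be the zero locus of~$G_0$ in $\R_{>0}^{n+1}$. On~$\Sigma$, we have $g>\sum z_i>0$, whence $u,v,z_i<1$. Moreover, $G_0$ is negative on the boundary of $\R_{>0}^{n+1}$. So $\Sigma$ is a closed orientable $n$-manifold in the interior of~$\Omega$. In particular, it bounds in~$A$.

A point of $T_{G_0}\cap\Sigma$ satisfies $u=\rho$ and $z_i=r_i$. For these values, $G_0$ is negative at $v=0$ and positive at $v=\rho/2$. Hence $T_{G_0}\cap\Sigma$ is a single point. At this point, $(u,z)$ are local coordinates on~$X_{G_0}$, in which the tangent spaces of $\Sigma$ and $T_{G_0}$ are $\R^n$ and $\sqrt{-1}\,\R^n$. Thus $T_{G_0}\cdot\Sigma=\pm1$. Both cycles deform to the hypersurfaces~$X_G$ for $G\in S^\sm(\CC)$ close to~$G_0$.
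\end{proof}

\subsection{Proof of Proposition~\ref{prop:tori}}

A solid torus can be transported along any path in $S^0(\CC)$: one moves its boundary in~$\sV$ and attaches the trace of this motion as a collar. Vanishing solid tori remain vanishing. We may therefore assume that $F=F_\varepsilon$. For the same reason, the subgroup $\Lambda\subseteq H_{n+1}(A,U_F;\Z)$ that they generate is stable under $\pi_1(S^0(\CC),F)$, and hence under its quotient $\pi_1(S^\sm(\CC),F)$.

By Lemma~\ref{lem:vanishing} and~\eqref{eq:PL}, the group~$\Lambda$ contains $(T_F\cdot\partial\Delta)\Delta$ for every thimble~$\Delta$. As the thimbles are conjugate up to sign, it contains $(T_F\cdot\partial\Delta)\Delta'$ for any two thimbles $\Delta$ and~$\Delta'$. By Lemmas~\ref{lem:thimbles} and~\ref{lem:dual}, the integers $T_F\cdot\partial\Delta$ generate~$\Z$. Thus $\Lambda$ contains all thimbles, and Lemma~\ref{lem:thimbles} concludes the proof.\qed

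\section{Extending algebraic vector bundles}
\label{sec:extension}

Nori's connectivity theorem \cite[Theorem~4]{Nori} asserts that if $d$ is large enough with respect to $(Y,L)$, then
\begin{equation}
\label{eq:Nori}
H^i(Y\times T,\sX_T;\Q)=0\quad\text{for }i\leq 2n
\end{equation}
for every smooth morphism $T\to S^\sm_\CC$. We say that $d\geq n+2$ is \emph{admissible} if this property holds, or if $(Y,L)=(\PP^{n+1},\sO(1))$ and $d\geq 6$. This section is devoted to the following theorem.

\begin{thm}
\label{th:main}
Let $d$ be admissible, let $F\in S(\R)$ be very general, let $X=X_F$ and let $e\in\KO_\alg(X(\R))$.
\begin{enumerate}[(i)]
\item There is a finite subset $\Phi\subset Y(\R)\setminus X(\R)$ such that $e$ comes from $\KO(Y(\R)\setminus\Phi)$.
\item If $n$ is odd, if $n\equiv 6\bmod 8$, or if $4$ divides $n$ and $Y(\R)$ is orientable, then $e$ comes from $\KO(Y(\R))$.
\end{enumerate}
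\end{thm}

We may assume that $X(\R)\neq\emptyset$. We set $U=U_F$ and we lift $e$ to $\xi\in K_0(X)$.

\subsection{Spreading out}
\label{subsec:spreading}

We are free to replace $\xi$ by a class with the same image in $\KR^0(X)$, and to subtract from it a class that comes from~$K_0(Y)$.

The point $F$ embeds the function field $k(S)$ into~$\R$. Let $R$ be the algebraic closure of $k(S)$ in~$\R$. This is a real closed field, and $X$ descends to an $R$-variety~$X_R$. There are a smooth affine $R$-variety~$W$ and a point of $W(\R)$ at which $\xi$ is the fibre of a class in $K_0(X_R\times_RW)$. The image of the fibre in $\KR^0(X)$ is locally constant on~$W(\R)$, and $W(R)$ is dense in $W(\R)$ by the Tarski--Seidenberg principle. We may thus assume that $\xi\in K_0(X_R)$.

As $n\geq 3$ and $X_R(R)\neq\emptyset$, the Lefschetz theorem for Picard groups shows that $\det\xi$ extends to~$Y_R$. We may therefore assume that $\xi$ has rank~$0$ and trivial determinant. It is then a combination of coherent sheaves supported in codimension at least~$2$ (see \cite[Example~15.3.6]{Fulton}). These sheaves are defined over a finite extension of $k(S)$ contained in~$\R$.

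Spreading them out, we obtain the following data, all of which but~$F'$ are defined over~$k$:
\begin{itemize}
\item a dense open subset $S^0\subseteq S^\sm$ and a closed subset $\sZ\subset\sX_{S^0}$ with fibres of dimension at most $n-2$;
\item a finite \'etale cover $S'\to S^0$ and a point $F'\in S'(\R)$ above~$F$;
\item a bounded complex $\Xi$ of vector bundles on $\sX_{S'}$, exact outside the inverse image of~$\sZ$, whose fibre at~$F'$ has class~$\xi$.
\end{itemize}
After shrinking~$S^0$, resolution of singularities provides a compactification of $\sV=\sU_{S^0}\setminus\sZ$ which is smooth over~$S^0$ with relative normal crossings boundary. We are then in the situation of~\S\ref{sec:tori}. We set $V=V_F$. The complex~$\Xi$ has a class in $\KR^0(\sU_{S'},\sV_{S'})$, whose fibre at~$F'$ is a lift
\[
x\in\KR^0(U,V)
\]
of the class of $\xi$ in $\KR^0(U)$.

\subsection{With rational coefficients}

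We set $m=\lceil n/2\rceil$.

\begin{lem}
\label{lem:rational}
The class $\ch_m(\Xi)$ lies in the kernel of the boundary map
\[
\partial:H^{2m}(\sU_{S'};\Q)\to H^{2m+1}(A\times S',\sU_{S'};\Q).
\]
\end{lem}

\begin{proof}
Let $T$ be a connected component of~$S'_\CC$. If \eqref{eq:Nori} holds, then $\ch_m(\Xi)$ extends to $Y\times T$, since $2m+1\leq 2n$, and the lemma follows.

Suppose that $Y=\PP^{n+1}$ and $d\geq\max(n+2,6)$. Let $f:\sX_T\to T$ be the projection and $h$ the hyperplane class. The algebraic classes of degree~$2m$ on a very general fibre of~$f$ are rational multiples of~$h^m$: this follows from the Lefschetz theorems if $n$ is odd, and from the Noether--Lefschetz theorem if $n$ is even (see \cite[\S3.3]{Voisin}). Hence $\zeta=\ch_m(\Xi)-bh^m$ vanishes on the fibres of~$f$ for some $b\in\Q$.

If $n$ is odd, a positive multiple of~$\zeta$ is the class of an algebraic cycle, and its component in $H^1(T,R^nf_*\Q)$ is the cohomology class of the associated normal function (see \cite[\S8.2]{Voisin}). By the theorem of Green and Voisin~\cite{Green}, the Abel--Jacobi map of a very general complex hypersurface of dimension $2m-1\geq 3$ and degree $d\geq 2+4/(m-1)$ has torsion image. The normal function is therefore torsion, and this component vanishes.

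In both cases, $\zeta$ comes from $H^{2m}(T,\tau_{<n}Rf_*\Q)$. By Lemma~\ref{lem:concentration}, restriction to~$\sU_T$ followed by~$\partial$ is induced by a morphism from $Rf_*\Q$ to a local system placed in degree~$n$. Such a morphism vanishes on $\tau_{<n}Rf_*\Q$. Thus $\partial\zeta=0$. As $h^m$ extends to $A\times T$, the lemma is proved.
\end{proof}

\subsection{A criterion in Real $K$-theory}

The next lemma applies to any triple of spaces with involution.

\begin{lem}
\label{lem:criterion}
Assume that $\KU^1(A,U)=0$ and that $\KU^0(A,U)\to\KU^0(A,V)$ is injective. Let $x\in\KR^0(U,V)$. If $c(x)$ lifts to a class $w\in\KU^0(A,V)$ such that $\sigma w=w$, then $x$ lifts to $\KR^0(A,V)$.
\end{lem}

\begin{proof}
We must show that $\partial x\in\KR^1(A,U)$ vanishes. Endow $I=[-1,1]$ with the involution $t\mapsto -t$. For a pair~$M$ with involution, write $M_I=M\times(I,\partial I)$. As $\KR^i(M\times I)=\KR^i(M)$ and $\KR^i(M\times\partial I)=\KU^i(M)$, there is an exact sequence
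\[
\KR^i(M_I)\xrightarrow{\ j\ }\KR^i(M)\xrightarrow{\ c\ }\KU^i(M)\xrightarrow{\ \partial_I\ }\KR^{i+1}(M_I).
\]
We view $x$ as a class on $(U,V)\times I$ and $w$ as a class on $(A,V)\times\partial I$. By the Mayer--Vietoris sequence, they glue to an element of $\KR^0(N,V\times I)$, where $N=(U\times I)\cup(A\times\partial I)$. Let
\[
y\in\KR^1(A\times I,N)=\KR^1((A,U)_I)
\]
be its boundary. By the naturality of boundary maps, $j(y)=\partial x$, and the image of~$y$ in $\KR^1((A,V)_I)$ is~$\partial_Iw$.

After forgetting the Real structure, the class $w$ on $(A,V)\times\partial I$ becomes the pair $(w,\sigma w)$. Hence $c(\partial_Iw)=\pm(w-\sigma w)=0$ in $\KU^1((A,V)_I)=\KU^0(A,V)$. The injectivity assumption gives $c(y)=0$. By~\eqref{eq:eta}, we can write $y=\eta y_1$. The class $c(y_1)$ belongs to $\KU^2((A,U)_I)=\KU^1(A,U)=0$, so that $y_1=\eta y_2$ for some~$y_2$. Finally, $j(y_2)$ is killed by~$c$, and is therefore a multiple of~$\eta$. We conclude that $\partial x=\eta^2j(y_2)$ is a multiple of $\eta^3=0$.
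\end{proof}

\subsection{Hypersurfaces of odd dimension}

Since $A(\R)=Y(\R)$ and $U(\R)=X(\R)$, the following proposition implies Theorem~\ref{th:main} for odd~$n$.

\begin{prop}
If $n$ is odd, the class of $\xi$ in $\KR^0(U)$ extends to $\KR^0(A)$.
\end{prop}

\begin{proof}
Here $2m=n+1$. We check the hypotheses of Lemma~\ref{lem:criterion}. By Lemma~\ref{lem:concentration}, we have $\KU^1(A,U)=0$ and an isomorphism
\begin{equation}
\label{eq:lattice}
\ch_m:\KU^0(A,U)\xrightarrow{\ \sim\ }\mathrm{Hom}(H_{n+1}(A,U;\Z),\Z).
\end{equation}
By Proposition~\ref{prop:tori}, the map $H_{n+1}(A,V;\Z)\to H_{n+1}(A,U;\Z)$ is onto. Hence $\KU^0(A,U)$ injects into $\KU^0(A,V)$, and we view it as a subgroup.

By Lemma~\ref{lem:rational} and the exact sequence of the triple $(A\times S',\sU_{S'},\sV_{S'})$, the class $\ch_m(\Xi)\in H^{n+1}(\sU_{S'},\sV_{S'};\Q)$ lifts to $H^{n+1}(A\times S',\sV_{S'};\Q)$. Let
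\[
\alpha\in H^{n+1}(A,V;\Q)
\]
be the fibre of such a lift at~$F'$. It lifts $\ch_m(c(x))$, and it is almost invariant because $S'$ is finite over~$S^0$.

As $\KU^1(A,U)=0$, the class $c(x)$ lifts to some $w\in\KU^0(A,V)$. The difference $\ch_m(w)-\alpha$ comes from a class $\beta\in H^{n+1}(A,U;\Q)$. If $\theta$ is a vanishing solid torus, then
\[
\langle\beta,[\theta]\rangle=\langle\ch_m(w),[\theta]\rangle.
\]
This number is an integer. Indeed, $\theta^*w$ is a class on the double suspension of $(S^1)^{n-1}_+$, which is stably a wedge of spheres, and the Chern character is integral on spheres. By Proposition~\ref{prop:tori} and~\eqref{eq:lattice}, the class~$\beta$ is the Chern character of an element of $\KU^0(A,U)$. After subtracting this element from~$w$, we may assume that $\ch_m(w)=\alpha$.

It remains to see that $\sigma w=w$. As $c(x)$ is fixed by~$\sigma$, we have $w-\sigma w\in\KU^0(A,U)$. The family~$\sV$ is defined over~$\R$ and $F$ is a real point, so complex conjugation normalises the monodromy action. Hence $\ch_m(\sigma w)=(-1)^m\sigma^*\alpha$ is almost invariant as well. It follows that $\ch_m(w-\sigma w)$ is zero on all vanishing solid tori. Applying Proposition~\ref{prop:tori} and~\eqref{eq:lattice} once more, we find that $w=\sigma w$.
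\end{proof}

\subsection{Hypersurfaces of even dimension}

We now prove Theorem~\ref{th:main} for even~$n$. Consider $\partial\xi\in\KR^1(A,U)$. By Lemmas~\ref{lem:concentration} and~\ref{lem:rational}, we have $c(\partial\xi)=0$ and $\KU^2(A,U)=0$. Applying~\eqref{eq:eta} twice, we can write $\partial\xi=\eta^2y$ with $y\in\KR^3(A,U)$. Let $y_\R\in\KO^3(Y(\R),X(\R))$ be the restriction of~$y$. The obstruction to extending~$e$ to $Y(\R)$ is
\[
\partial e=\eta^2y_\R.
\]

Triangulate $Y(\R)$ so that $X(\R)$ is a subcomplex, and let $M\supseteq X(\R)$ be the $n$-skeleton. By Lemma~\ref{lem:concentration}, the class $c(y)$ has filtration $n+1$ in the Atiyah--Hirzebruch spectral sequence. Hence $c(y_\R)$ vanishes on $(M,X(\R))$. By~\eqref{eq:eta}, so does $\eta^2y_\R$. Thus $e$ extends to~$M$. The complement of the barycentres of the $(n+1)$-simplices retracts onto~$M$, which proves~(i).

The obstructions to extending a class from $M$ to $Y(\R)$ lie in copies of $\widetilde{\KO}(S^n)$. This group is zero if $n\equiv 6\bmod 8$.

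Assume, finally, that $4$ divides~$n$ and that $Y(\R)$ is orientable. Having filtration $n+1$, the class $c(y_\R)$ is the image of some
\[
a\in H^{n+1}(Y(\R),X(\R);\Z)=H^{n+1}_c(Y(\R)\setminus X(\R);\Z),
\]
and its Chern character is the rational class of~$a$. The Chern character of an element of $\KO^3$ is concentrated in degrees congruent to~$3$ modulo~$4$. Hence $a$ is torsion. By orientability, the above group is torsion-free, so that $a=0$. Thus $c(y_\R)=0$, and $\eta^2y_\R=0$ by~\eqref{eq:eta}. The proof of Theorem~\ref{th:main} is complete.\qed

\section{Applications and examples}
\label{sec:applications}

\subsection{Hypersurfaces in projective space}

\begin{thm}
\label{th:projective}
Let $n\geq 3$ with $n\not\equiv 2\bmod 8$. Let $X\subset\PP^{n+1}_\R$ be a very general hypersurface of degree $d\geq\max(n+2,6)$. Then $\KO_\alg(X(\R))$ is generated by the classes of $\sO$ and~$\sO(1)$. A topological vector bundle on $X(\R)$ is algebraic if and only if it is stably isomorphic to a direct sum of copies of~$\sO(1)$.
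\end{thm}

\begin{proof}
The manifold $\PP^{n+1}(\R)$ is orientable when $n$ is even, so Theorem~\ref{th:main}~(ii) applies. By \cite[Theorem~7.4]{Adams}, the group $\widetilde{\KO}(\PP^{n+1}(\R))$ is finite and generated by $[\sO(1)]-1$. This proves the first assertion. The second follows, since a bundle on $X(\R)$ which is stably isomorphic to an algebraic one is algebraic \cite[Proposition~12.3.5]{BCR}.
\end{proof}

\begin{cor}
\label{cor:approx}
Let $n\geq 3$ with $n\not\equiv 2\bmod 8$. Any compact $\mathscr C^\infty$ hypersurface without boundary $M\subset\R^{n+1}$ can be moved, by an arbitrarily small isotopy, to a nonsingular real algebraic hypersurface on which every algebraic vector bundle is stably trivial.
\end{cor}

\begin{proof}
The manifold $M$ is the zero locus of a $\mathscr C^\infty$ function on $\PP^{n+1}(\R)$ of which $0$ is a regular value. Approximate this function by $F/q^{d/2}$, where $d$ is even and large and $F$ is very general. Then $X_F(\R)$ is a small deformation of~$M$. It lies in $\R^{n+1}$, where $\sO(1)$ is trivial, and Theorem~\ref{th:projective} applies.
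\end{proof}

For instance, if $j\geq 1$, the sphere $S^{8j+1}\subset\R^{8j+2}$ has arbitrarily small algebraic perturbations on which the generator of $\widetilde{\KO}(S^{8j+1})=\Z/2\Z$ is not algebraic.

\subsection{Curves on threefolds}

Let $h\in H^1(\PP^4(\R),\Z/2\Z)$ be the class of a hyperplane.

\begin{cor}
\label{cor:curves}
If $n=3$, if $d$ is admissible and if $X$ is very general, every class in $H^2_\alg(X(\R),\Z/2\Z)$ extends to $Y(\R)$. In particular, if $X\subset\PP^4_\R$ is very general of degree $d\geq 6$, then $H^2_\alg(X(\R),\Z/2\Z)$ is generated by~$h^2$.
\end{cor}

\begin{proof}
For an integral curve $Z\subset X$, we have $c_2(\sO_Z)=-[Z]$ in the Chow group of~$X$ (see \cite[Example~15.3.1]{Fulton}). The cycle class map of Borel and Haefliger~\cite{BH} sends Chern classes to Stiefel--Whitney classes (see also \cite[Th\'eor\`eme~4]{Kahn}). The class of $Z(\R)$ is therefore the second Stiefel--Whitney class of an element of $\KO_\alg(X(\R))$, and this element extends to $Y(\R)$ by Theorem~\ref{th:main}.
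\end{proof}

\begin{example}
\label{ex:line}
Let $X_0\subset\PP^4_\R$ be a smooth hypersurface of even degree $d\geq 6$ which contains a real line~$\ell$. The class of $\ell(\R)$ pairs nontrivially with~$h$, whereas $h^2$ does not. By Corollary~\ref{cor:curves}, this class ceases to be algebraic on a very general small deformation~$X$ of~$X_0$, and so does the class of $\sO_\ell$ in $\KO(X_0(\R))$. Yet $X(\CC)$ is equivariantly diffeomorphic to~$X_0(\CC)$, and all of its cohomology classes of even degree are Hodge classes.
\end{example}

\subsection{The remaining dimensions}
\label{subsec:remaining}

Theorem~\ref{th:projective} fails for $n=2$. If the real locus of a smooth surface in $\PP^3_\R$ is a sphere contained in~$\R^3$, then $\sO(1)$ is trivial on it, while the structure sheaf of a real point has nonzero second Stiefel--Whitney class. In dimensions $10,18,26,\dots$, Theorem~\ref{th:main}~(i) leaves open only an obstruction of the same kind, with values in copies of $\widetilde{\KO}(S^n)=\Z/2\Z$. Our method does not decide whether it occurs.

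\begin{question}
Does Theorem~\ref{th:projective} hold when $n\geq 10$ and $n\equiv 2\bmod 8$?
\end{question}

\end{document}
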